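\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\Dur}{\DJ ur\dj evi\'c}
\newcommand{\OA}{\Omega^\bullet(A)}
\newcommand{\OB}{\Omega^\bullet(B)}
\newcommand{\OH}{\Omega^\bullet(H)}
\newcommand{\DA}{\Delta_A^\bullet}
\newcommand{\La}{\Lambda^\bullet}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\HdR}{\mathrm{H}_{\mathrm{dR}}}
\newcommand{\cotens}{\mathbin{\square_H}}

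\title{\bf Graded Hopf--Galois extensions and base forms\\ of complete calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a complete differential calculus on a Hopf--Galois extension is a graded Hopf--Galois extension of its base forms. The obstruction comes from the defect of an Atiyah sequence in all degrees, and it vanishes for flat extensions. It does not vanish in general: over every field we construct a commutative Hopf--Galois extension whose universal calculus is not graded Hopf--Galois, whichever complete calculus is chosen on the structure Hopf algebra. We also prove that the base forms of a quantum principal bundle are generated by the base algebra as soon as this holds up to the degree of the relations of the structure calculus, and that this bound is optimal. For a maximal prolongation, degree one suffices.
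\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry a principal bundle is described by a Hopf algebra $H$ coacting on an algebra $A$. The coinvariant elements form the base algebra $B$, and one asks for the canonical map $\chi\colon A\otimes_BA\to A\otimes H$ to be bijective. Differential forms are additional data. Following \Dur{} \cite{DurII}, one chooses calculi $\OH$ and $\OA$ to which the comultiplication and the coaction extend as morphisms of differential graded algebras. Such calculi are called complete. The forms $\OB$ which are invariant under the extended coaction are the base forms, and there is a graded canonical map
\[
\chi^\bullet\colon\OA\otimes_{\OB}\OA\to\OA\otimes\OH .
\]
This paper is about two questions: when is $\chi^\bullet$ bijective, and when is $\OB$ generated by $B$?

\Dur{} proved that $\chi^\bullet$ is bijective for compact structure quantum groups \cite[Proposition 2]{DurHG}. He noted in \cite[Section 4]{DurHG} that the argument extends if one assumes a connection, a covariant splitting of the relations of $\OH$, and a two-sided factorization of the horizontal forms. Del Donno, Latini and Weber \cite[Theorem 5.3]{DLW} proved bijectivity for faithfully flat extensions, with bijective antipode and with $\OH$ a maximal prolongation. They also proved exactness of the Atiyah sequence for $1$-forms \cite[Theorem 3.27]{DLW}. In \cite[Remark 3.3 iv.)]{DLW} they state that these results hold for arbitrary Hopf--Galois extensions. Graded extensions of de Rham complexes were studied earlier by Schauenburg \cite{SchThesis}. His equivalence between exactness of a sequence of $1$-forms and principality of the calculi truncated in degree one is revisited in \cite{AFLW}. We know Schauenburg's results through the accounts in \cite{AFLW,DLW2}, and we claim no priority for the passage of faithful flatness to forms. More recent work treats gauge transformations \cite{DLW2} and first order calculi built from the \Dur{} braiding \cite{Bha}. As for the second question, $\OB$ need not be generated by $B$, even if this holds for $1$-forms \cite[Section 4]{DurHG}. In \cite[Section 6]{DLW} generation is checked example by example.

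We obtain three main results. The first is an exact criterion, valid for every Hopf--Galois extension, every antipode and all complete calculi (Theorem \ref{thm:criterion}). If $\pi_v$ is the projection onto vertical forms and $\Omega^+(B)$ denotes the base forms of positive degree, then
\[
\chi^\bullet\text{ is bijective}\quad\Longleftrightarrow\quad
A\otimes_B\frac{\ker\pi_v}{\Omega^+(B)\OA}=0 .
\]
The criterion is met whenever $A$ is flat as a left $B$-module (Theorem \ref{thm:flat}). In the faithfully flat case with bijective antipode we deduce that connections always exist and that equivariant projectivity and cleftness pass to forms (Theorem \ref{thm:principal}).

The second result is that the graded Hopf--Galois theorem is false for arbitrary Hopf--Galois extensions (Theorem \ref{thm:counter}). In our example $A$ is a commutative domain and the structure group is the affine group of the line. The universal calculus on $A$ fails already in degree one, for every complete $\OH$. So the remark of \cite{DLW} quoted above has to be corrected, while their theorem for faithfully flat extensions is unaffected. For commutative $A$ and $H$, flatness is in fact equivalent to the validity of the theorem after all enlargements of the structure group by a representation (Proposition \ref{prop:converse}). We do not claim such a converse for noncommutative algebras.

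The third result answers the question on base forms for quantum principal bundles. If the relations of $\OH$ are generated in degrees at most $N$, where $N\geq1$, then $\OB$ is generated by $B$ as soon as this holds in degrees at most $N$. Conversely, this property, required for all bundles, forces the bound on the relations (Theorem \ref{thm:base}). In the setting of \cite{DLW} one has $N=1$, so $\OB$ is a differential calculus on $B$ if and only if $\Omega^1(B)=B\dd B$.

Section \ref{sec:prelim} collects the background. In Section \ref{sec:atiyah} we extend the Atiyah sequence to all degrees. Section \ref{sec:galois} contains the criterion and its consequences, and Section \ref{sec:base} is about base forms. Extensions which are not flat are discussed in Section \ref{sec:examples}.

\subsection*{Conventions and notation}

We work over an arbitrary field $\Bbbk$. Algebras are associative and unital. The letter $H$ denotes a Hopf algebra with structure maps $\Delta,\varepsilon,S$, and $H^+=\ker\varepsilon$. The antipode is bijective only where we say so. We write $h_1\otimes h_2$ for coproducts, $m_0\otimes m_1$ for right $H$-coactions and $m_{-1}\otimes m_0$ for left ones. The cotensor product is denoted by $\cotens$.

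Gradings are by non-negative integers, and tensor products of graded algebras and of complexes obey the Koszul sign rule. Products of forms are written by juxtaposition. For a graded space, $\pr_p$ is the projection onto degree $p$, and a superscript $+$ denotes the part of positive degree. We abbreviate differential graded algebra by DGA, differential calculus by DC, and quantum principal bundle by QPB.

\section{Hopf--Galois extensions and complete calculi}\label{sec:prelim}

This section fixes the terminology, which is that of \cite{DLW}, and states the known results that we use. Section \ref{sec:HG} concerns algebras and Section \ref{sec:complete} concerns forms.

\subsection{Hopf--Galois extensions}\label{sec:HG}

Let $A$ be a right $H$-comodule algebra with coaction $\Delta_A$, and let $B=A^{\co H}$. The map
\[
\chi'\colon A\otimes A\to A\otimes H,\qquad a\otimes a'\mapsto aa'_0\otimes a'_1,
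\]
induces the canonical map $\chi\colon A\otimes_BA\to A\otimes H$. If $\chi$ is bijective, $B\subseteq A$ is a \textbf{Hopf--Galois extension}. Its \textbf{translation map} $\tau(h)=\chi^{-1}(1\otimes h)$ satisfies
\begin{equation}\label{eq:tau}
a_0\tau(a_1)=1\otimes_Ba .
\end{equation}
A \textbf{Hopf module} is a right $A$-module and right $H$-comodule $M$ with $\Delta_M(ma)=m_0a_0\otimes m_1a_1$. The next lemma is standard, see \cite{DoiTak}.

\begin{lemma}\label{lem:weak}
Let $B\subseteq A$ be a Hopf--Galois extension with $A$ flat as a left $B$-module. For every Hopf module $M$ the action map $M^{\co H}\otimes_BA\to M$ is bijective.
\end{lemma}
\begin{proof}
For every right $A$-module $N$, the map $\id_N\otimes_A\chi$ identifies $N\otimes_BA$ with $N\otimes H$. Apply this to $M$, and to $M\otimes H$ with the diagonal action. The functor $-\otimes_BA$ then turns $\Delta_M,\,\id\otimes1\colon M\to M\otimes H$ into $\Delta_M\otimes\id$ and $\id\otimes\Delta$, whose equalizer is $\Delta_M(M)$. By flatness this equalizer is $M^{\co H}\otimes_BA$, and $m\otimes_Ba$ corresponds to $\Delta_M(ma)$.
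\end{proof}

A \textbf{quantum principal bundle} is a Hopf--Galois extension for which $S$ is bijective and $A$ is faithfully flat as a right $B$-module.

\begin{theorem}\label{thm:known}
Let $B\subseteq A$ be a QPB. Then
\begin{enumerate}
\item[i.)] $A$ is faithfully flat as a left $B$-module and injective as an $H$-comodule \cite[Theorem I]{Schn},
\item[ii.)] every Hopf module is injective as an $H$-comodule \cite{Doi},
\item[iii.)] the product $B\otimes A\to A$ has a left $B$-linear, $H$-colinear section \cite[Theorem 5.6]{SchSchn}.
\end{enumerate}
\end{theorem}

\subsection{Complete calculi}\label{sec:complete}

A \textbf{differential calculus} on $A$ is a DGA $\OA$ with $\Omega^0(A)=A$ which is generated by $A$ as a DGA. It is a quotient of the universal calculus $\Omega_u^\bullet(A)$. Every algebra map from $A$ to the degree zero part of a DGA extends uniquely to a DGA morphism on $\Omega_u^\bullet(A)$. Recall that $\Omega^1_u(A)$ is the kernel of the product $A\otimes A\to A$, with $\dd a=1\otimes a-a\otimes1$.

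\begin{definition}[\cite{DurII,DLW}]
A DC $\OH$ is \textbf{complete} if $\Delta$ extends to a DGA morphism $\Delta^\bullet\colon\OH\to\OH\otimes\OH$. Given such a DC, a DC $\OA$ is \textbf{complete} if $\Delta_A$ extends to a DGA morphism $\DA\colon\OA\to\OA\otimes\OH$.
\end{definition}

From now on $\OH$ and $\OA$ are arbitrary complete calculi. Note that $\Omega_u^\bullet(A)$ is complete for every $\OH$. DGA morphisms on a DC are determined in degree zero. Hence $\OH$ is a graded bialgebra with counit $\varepsilon\circ\pr_0$, again denoted by $\varepsilon$, and $\DA$ is a coaction. Composing with $\pr_0\colon\OH\to H$ makes $\OH$ an $H$-bicomodule and $\OA$ a right $H$-comodule, with colinear products and differentials. The \textbf{horizontal forms} and the \textbf{base forms} are
\[
\hor^\bullet=(\DA)^{-1}(\OA\otimes H),\qquad
\OB=\{\omega\in\OA\mid\DA(\omega)=\omega\otimes1\}.
\]
By coassociativity $\hor^\bullet$ is a graded $H$-comodule algebra. Its coinvariants are $\OB$, which is a sub-DGA of $\OA$.

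Let $\La\subseteq\OH$ be the left $H$-coinvariant forms. They form a right $H$-subcomodule, and the product $H\otimes\La\to\OH$ is bijective by the fundamental theorem of Hopf modules. So for every right $H$-comodule $M$ we have an isomorphism
\begin{equation}\label{eq:iota}
M\otimes\La\xrightarrow{\ \cong\ }M\cotens\OH,\qquad m\otimes\vartheta\mapsto m_0\otimes m_1\vartheta .
\end{equation}
Its inverse is $\id\otimes r$, where $r(h\vartheta)=\varepsilon(h)\vartheta$. The \textbf{vertical forms} are $\ver^\bullet=A\cotens\OH\cong A\otimes\La$, and
\[
\pi_v=(\pr_0\otimes\id)\circ\DA\colon\OA\to\ver^\bullet
\]
is an $\OH$-colinear algebra map. In degree one, $(\id\otimes r)\pi_v(a\dd a')=aa'_0\otimes S(a'_1)\dd a'_2$. The kernel $I$ of the map $H^+\to\Lambda^1$, $h\mapsto S(h_1)\dd h_2$, is a right ideal, and it is stable under the adjoint coaction $\Ad(h)=h_2\otimes S(h_1)h_3$ \cite{Wor}.

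\begin{lemma}\label{lem:conv}
A degree preserving map $f$ from $\OH$ to a graded algebra is convolution invertible if $f|_H$ is. In particular $\OH$ has an antipode $S^\bullet$.
\end{lemma}
\begin{proof}
Let $f'$ be the inverse of $f|_H$, extended by zero. Both convolution products of $f$ and $f'$ have the form $\varepsilon1-n$ with $n|_H=0$. The $k$-th convolution power of $n$ vanishes in degrees below $k$, so the geometric series in $n$ inverts $\varepsilon1-n$.
\end{proof}

\section{The Atiyah sequence in higher degrees}\label{sec:atiyah}

In this section we filter $\OA$ by horizontal degree and compute the successive quotients. The resulting decomposition into horizontal and vertical factors was obtained by \Dur{} from a connection and a covariant splitting \cite{DurII,DurHG}. Here we only need $\chi$ to be surjective.

\begin{lemma}\label{lem:onto}
If $\chi$ is surjective, then so are $\pi_v$ and
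\[
\chi^\bullet\colon\OA\otimes_{\OB}\OA\to\OA\otimes\OH,\qquad\omega\otimes\eta\mapsto(\omega\otimes1)\DA(\eta).
\]
\end{lemma}
\begin{proof}
The image $E$ of $\chi^\bullet$ is a subcomplex. It is stable under left multiplication by $\OA\otimes1$ and under right multiplication by $\DA(\OA)$. Thus the graded space $\{\theta\mid1\otimes\theta\in E\}$ is stable under $\dd$, and it contains $H$. If $\theta,\zeta$ belong to it and $1\otimes\zeta=\sum_i(\omega_i\otimes1)\DA(\eta_i)$, with all elements homogeneous, then
\[
1\otimes\theta\zeta=\sum_i(-1)^{|\theta||\omega_i|}(\omega_i\otimes1)(1\otimes\theta)\DA(\eta_i)\in E .
\]
Hence this space is all of $\OH$, and $\chi^\bullet$ is surjective.

Applying $\pr_0\otimes r$, we see that the image of $(\id\otimes r)\circ\pi_v$ generates $A\otimes\La$ as a left $A$-module. This map is left $A$-linear, because $r(h\theta)=\varepsilon(h)r(\theta)$. So it is surjective, and by \eqref{eq:iota} so is $\pi_v$.
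\end{proof}

\begin{definition}
The \textbf{horizontal filtration} consists of the differential ideals
\[
F^p=(\DA)^{-1}\big(\Omega^{\geq p}(A)\otimes\OH\big),\qquad p\geq0 .
\]
We write $\pi_p$ for the restriction of $(\pr_p\otimes\id)\circ\DA$ to $F^p$. A \textbf{vertical lift} is a degree preserving linear map $s\colon\La\to\OA$ with $\pi_v(s(\vartheta))=1\otimes\vartheta$.
\end{definition}

Thus $\pi_0=\pi_v$ and $\ker\pi_p=F^{p+1}$. The filtration is finite in each degree, and $F^p\cap\Omega^p(A)=\hor^p$. Every vertical lift satisfies $s(1)=1$.

\begin{theorem}\label{thm:atiyah}
Suppose that $\chi$ is surjective.
\begin{enumerate}
\item[i.)] For all $p\geq0$ the sequence
\[
0\to F^{p+1}\to F^p\xrightarrow{\ \pi_p\ }\hor^p\cotens\OH\to0
\]
is exact.
\item[ii.)] Vertical lifts exist. For every vertical lift $s$ the map
\[
\mu_s\colon\hor^\bullet\otimes\La\to\OA,\qquad\varphi\otimes\vartheta\mapsto\varphi\,s(\vartheta),
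\]
is bijective, and it maps $\hor^{\geq p}\otimes\La$ onto $F^p$. In particular $\ker\pi_v=\hor^+\,\OA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\omega\in F^p$. In the identity $(\DA\otimes\id)\DA(\omega)=(\id\otimes\Delta^\bullet)\DA(\omega)$ take the part in which the first two factors have total degree $p$. On the right hand side the first factor has degree at least $p$, so the second has degree zero. Writing $\pi_p(\omega)=\sum_i\eta^i\otimes\theta^i$ with linearly independent $\theta^i$, we get
\[
\sum_i\DA(\eta^i)\otimes\theta^i=\sum_i\eta^i\otimes\theta^i_{-1}\otimes\theta^i_0 .
\]
Hence the $\eta^i$ are horizontal and $\pi_p(\omega)\in\hor^p\cotens\OH$.

Vertical lifts exist by Lemma \ref{lem:onto}. For $\varphi\in\hor^p$ we have $\varphi s(\vartheta)\in F^p$ and
\[
\pi_p(\varphi s(\vartheta))=\DA(\varphi)\,\pi_v(s(\vartheta))=\varphi_0\otimes\varphi_1\vartheta .
\]
So the composite
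\[
\hor^p\otimes\La\xrightarrow{\ \mu_s\ }F^p/F^{p+1}\xrightarrow{\ \pi_p\ }\hor^p\cotens\OH
\]
is the isomorphism \eqref{eq:iota}. The second arrow is injective, hence both arrows are bijective. This proves i.). It also proves ii.), since the filtrations are finite in each degree.
\end{proof}

For $p=0$, the degree one part of i.) is the Atiyah sequence $0\to\hor^1\to\Omega^1(A)\to\ver^1\to0$ of \cite[Theorem 3.27]{DLW}.

\section{Graded Hopf--Galois extensions}\label{sec:galois}

We first compute the generators of the kernel of $\chi^\bullet$ for an arbitrary Hopf--Galois extension. In Section \ref{sec:flat} we show that there are none in the flat case. Section \ref{sec:principal} describes the additional structure present for a QPB.

\subsection{The kernel of the canonical map}

With a view to Section \ref{sec:base}, we consider any graded subalgebra $C\subseteq\OB$ with $C^0=B$. The formula for $\chi^\bullet$ defines a map
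\[
\chi_C\colon\OA\otimes_C\OA\to\OA\otimes\OH .
\]
The \textbf{Atiyah defect} of $C$ is the graded left $B$-module
\[
D_C=\ker\pi_v\,/\,C^+\OA .
\]
For $C=\OB$ we write $D$. Note that $D_C^0=0$ and $D_C^1=\hor^1/C^1A$.

\begin{theorem}\label{thm:criterion}
Let $B\subseteq A$ be any Hopf--Galois extension. Then $\chi_C$ is surjective, and its kernel $K$ satisfies
\[
K/\Omega^+(A)K\cong A\otimes_BD_C
\]
as graded left $A$-modules. Hence $\chi_C$ is bijective in all degrees $\leq n$ if and only if $A\otimes_BD^m_C=0$ for all $m\leq n$. In particular, $\chi^\bullet$ is bijective if and only if $A\otimes_BD=0$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:onto}, $\chi_C$ is a surjection of graded left $\OA$-modules. Its target is free, so it splits. Therefore $K/\Omega^+(A)K$ is the kernel of the reduction of $\chi_C$ modulo $\Omega^+(A)$. This reduction is
\begin{equation}\label{eq:reduced}
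A\otimes_B\big(\OA/C^+\OA\big)\to A\otimes\OH,\qquad a\otimes[\omega]\mapsto(a\otimes1)\pi_v(\omega).
\end{equation}
By Theorem \ref{thm:atiyah} we have $\OA=A\,s(\La)\oplus\ker\pi_v$, and so
\begin{equation}\label{eq:split}
\OA/C^+\OA\cong(A\otimes\La)\oplus D_C
\end{equation}
as left $B$-modules. The map \eqref{eq:reduced} vanishes on $A\otimes_BD_C$. On the other summand it sends $a\otimes_Ba'\otimes\vartheta$ to $aa'_0\otimes a'_1\vartheta$. This is $\chi\otimes\id$ followed by $H\otimes\La\cong\OH$, so it is bijective. Thus the kernel of \eqref{eq:reduced} is $A\otimes_BD_C$. Finally, if $K\neq0$, then $K$ and $K/\Omega^+(A)K$ have the same lowest non-zero component.
\end{proof}

\subsection{Flat extensions}\label{sec:flat}

\begin{theorem}\label{thm:flat}
For all complete calculi $\OH$ and $\OA$ the following hold.
\begin{enumerate}
\item[i.)] Let $B\subseteq A$ be Hopf--Galois, with $A$ flat as a left $B$-module. Then $\chi^\bullet$ is bijective and
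\begin{equation}\label{eq:fullatiyah}
0\to\Omega^+(B)\OA\to\OA\xrightarrow{\ \pi_v\ }\ver^\bullet\to0
\end{equation}
is exact. The product and a vertical lift induce isomorphisms of left $\OB$-modules
\begin{equation}\label{eq:induced}
\OB\otimes_BA\cong\hor^\bullet,\qquad\OB\otimes_B(A\otimes\La)\cong\OA .
\end{equation}
\item[ii.)] The map $\chi^\bullet$ is bijective and $\OA$ is a flat left $\OB$-module if and only if $\chi$ is bijective and $A$ is a flat left $B$-module. The same is true with ``faithfully flat'' or ``projective'' in place of ``flat''.
\item[iii.)] Let $B\subseteq A$ be Hopf--Galois, with $S$ bijective and $A$ flat as a right $B$-module. Then $\chi^\bullet$ and the product $A\otimes_B\OB\to\hor^\bullet$ are bijective.
\end{enumerate}
\end{theorem}
\begin{proof}
i.) Each $\hor^p$ is a Hopf module with coinvariants $\Omega^p(B)$. Lemma \ref{lem:weak} and Theorem \ref{thm:atiyah} ii.) give \eqref{eq:induced} and $\ker\pi_v=\Omega^+(B)\OA$. Hence $D=0$, and Theorem \ref{thm:criterion} applies.

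ii.) The three properties of modules are preserved by extension of scalars, and $A\otimes\La$ is a non-empty direct sum of copies of $A$. So the ``if'' part follows from i.). Conversely, $\chi$ is the degree zero part of $\chi^\bullet$. By \eqref{eq:split} we have $B\otimes_{\OB}\OA\cong(A\otimes\La)\oplus D$. If this module is flat or projective, so is its direct summand $A$. Then $D=0$ by i.), and faithful flatness passes to $A$ as well.

iii.) The graded opposite DGAs are complete calculi on $A^{\mathrm{op}}$ and on the Hopf algebra $H^{\mathrm{op}}$, with the same horizontal and base forms. Up to the graded flip, their canonical map is $\omega\otimes\eta\mapsto\DA(\omega)(\eta\otimes1)$. It equals $\Psi\circ\chi^\bullet$, where $\Psi(\omega\otimes\theta)=\DA(\omega)(1\otimes S^\bullet\theta)$. In degree zero $\Psi$ has the inverse $a\otimes h\mapsto a_0\otimes S^{-1}(h)a_1$. So $A^{\mathrm{op}}$ is Hopf--Galois and i.) applies to it. This gives the claim on $\hor^\bullet$ and shows that $\Psi\circ\chi^\bullet$ is injective. Hence $\chi^\bullet$ is injective, and it is surjective by Lemma \ref{lem:onto}.
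\end{proof}

\subsection{Connections and principality}\label{sec:principal}

A \textbf{connection $1$-form} is an $H$-colinear map $s\colon\Lambda^1\to\Omega^1(A)$ with $\pi_v(s(\vartheta))=1\otimes\vartheta$. In \cite[Section 4.2]{DLW} a connection is called strong if the associated projection onto $\hor^1$ maps $\dd A$ into $\Omega^1(B)A$, and connections are constructed under the hypothesis $\hor^1=A\dd(B)A$ of Brzezi\'nski--Majid \cite{BrzMaj}. The next theorem removes this hypothesis. The proof of part ii.) is in the spirit of the structure theorem of Milnor and Moore for connected comodule algebras \cite{MM}.

\begin{theorem}\label{thm:principal}
Let $B\subseteq A$ be a QPB.
\begin{enumerate}
\item[i.)] There is an $H$-colinear vertical lift. In particular connection $1$-forms exist. All of them are strong in the above sense.
\item[ii.)] There is a left $\OB$-linear, $\OH$-colinear isomorphism $\Phi\colon\OA\to\hor^\bullet\cotens\OH$ which extends $\Delta_A$.
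\item[iii.)] The $\OH$-comodule $\OA$ is injective, and the product $\OB\otimes\OA\to\OA$ has a left $\OB$-linear, $\OH$-colinear section.
\item[iv.)] Every colinear, convolution invertible map $j\colon H\to A$ extends to a degree preserving, $\OH$-colinear, convolution invertible map $\OH\to\OA$. Thus the graded extension is cleft if and only if $B\subseteq A$ is cleft.
\end{enumerate}
\end{theorem}
\begin{proof}
i.) In each degree $\ker\pi_v$ is a Hopf module, hence an injective comodule by Theorem \ref{thm:known}. So $\pi_v$ has a graded $H$-colinear section, which we restrict to $1\otimes\La$. Strongness follows from $\hor^1=\Omega^1(B)A$.

ii.) For a colinear $s$ the map $P=(\id\otimes\varepsilon)\circ\mu_s^{-1}$ is a graded, left $\hor^\bullet$-linear, $H$-colinear projection of $\OA$ onto $\hor^\bullet$. Put $\Phi=(P\otimes\id)\circ\DA$. This map is left $\OB$-linear. By coassociativity it is $\OH$-colinear and takes values in the cotensor product. It maps $F^p$ into $\hor^{\geq p}\cotens\OH$, and there its component in $\hor^p\cotens\OH$ is $(P\otimes\id)\circ\pi_p=\pi_p$. By Theorem \ref{thm:atiyah} i.) it is bijective on the successive quotients, hence bijective.

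iii.) The injective comodule $\hor^\bullet$ is a direct summand of the cofree comodule $\hor^\bullet\otimes H$. By ii.), $\OA$ is a direct summand of the cofree comodule $\hor^\bullet\otimes\OH$, so it is injective. Next, Theorem \ref{thm:known} iii.) and \eqref{eq:induced} show that $\hor^\bullet$ is a direct summand of $\OB\otimes A$, as a left $\OB$-module and $H$-comodule. By ii.) we obtain linear and colinear maps
\[
\OA\xrightarrow{\ i\ }\OB\otimes\ver^\bullet\xrightarrow{\ q\ }\OA,\qquad q\circ i=\id .
\]
The required section is $(\id\otimes q(1\otimes-))\circ i$.

iv.) The map $\theta\mapsto\Phi^{-1}(j(\theta_{-1})\otimes\theta_0)$ is colinear and extends $j$. It is convolution invertible by Lemma \ref{lem:conv}. For the converse restrict to degree zero.
\end{proof}

As an application we obtain a Leray--Serre spectral sequence. Related sequences were constructed for compact structure groups in \cite{DurCC} and for differential fibrations in \cite{BegBrz}, see also \cite{BegMaj}. We denote the cohomologies of $\OA$, $\OB$ and $\OH$ by $\HdR^\bullet(A)$, $\HdR^\bullet(B)$ and $\HdR^\bullet(H)$.

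\begin{corollary}
For every complete calculus on a QPB there is a first quadrant spectral sequence converging to $\HdR^\bullet(A)$ with $E_1^{p,q}=\hor^p\cotens\HdR^q(H)$. If $\HdR^0(H)=\Bbbk$, then $E_2^{p,q}=\HdR^p(B)\otimes\HdR^q(H)$.
\end{corollary}
\begin{proof}
Take the spectral sequence of the horizontal filtration. The map $\pi_p$ identifies $E_0^{p,\bullet}$ with $\hor^p\cotens\OH$, with differential $(-1)^p\id\otimes\dd$. The functor $\hor^p\cotens-$ is exact because $\hor^p$ is injective. This gives $E_1$.

The left $H$-coaction on $\OH$ is the composite of the chain maps $\Delta^\bullet$ and $\pr_0\otimes\id$, where $H$ carries the zero differential. By the K\"unneth formula the induced coaction on $\HdR^q(H)$ takes values in $\HdR^0(H)\otimes\HdR^q(H)$. It is therefore trivial if $\HdR^0(H)=\Bbbk$, and then $E_1^{p,q}=\Omega^p(B)\otimes\HdR^q(H)$. Filter $\OA\otimes\OH$ by the degree of the first factor. The filtered chain map $\DA$ induces the inclusion of $E_1^{p,q}$ into $\Omega^p(A)\otimes\HdR^q(H)$. Hence the differential of $E_1$ is $\dd\otimes\id$.
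\end{proof}

\section{Base forms}\label{sec:base}

In this section $C$ is the \textbf{pullback calculus}, that is, the sub-DGA of $\OA$ generated by $B$. The base forms are a DC on $B$ precisely if $C=\OB$. We first show that bijectivity of $\chi_C$ propagates from low degrees to all degrees. We then recover $C=\OB$ from Theorem \ref{thm:criterion}.

\begin{definition}
Let $J$ be the kernel of $\Omega_u^\bullet(H)\to\OH$, and let $N\geq1$. We say that $\OH$ has \textbf{relations of degree at most $N$} if $J$ is generated by $J^{\leq N}$ as a differential ideal.
\end{definition}

For $N=1$ this means that $\OH$ is the maximal prolongation of $\Omega^1(H)$.

\subsection{The translation map over the pullback calculus}

The product used in the next proof is the one for which the graded translation map is multiplicative in \cite{DurHG,DLW}. We use it to construct that map from a universal property.

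\begin{proposition}\label{prop:propagate}
Let $B\subseteq A$ be any Hopf--Galois extension, and let $\OH$ have relations of degree at most $N$. If $\chi_C$ is bijective in degrees $\leq N$, then $\chi_C$ is bijective.
\end{proposition}
\begin{proof}
Since $C$ is a sub-DGA, $T=\OA\otimes_C\OA$ is a differential graded $\OA$-bimodule. The map $\chi_C$ is a chain map and satisfies
\begin{equation}\label{eq:bimod}
\chi_C(\omega t\eta)=(\omega\otimes1)\chi_C(t)\DA(\eta).
\end{equation}
Let $Z\subseteq T$ be spanned by the homogeneous $t$ with $ct=(-1)^{|c||t|}tc$ for all homogeneous $c\in C$. It is a subcomplex. For $t\in Z$ the formula
\[
t\star(\omega\otimes_C\eta)=(-1)^{|t||\omega|}\omega t\eta
\]
defines the unique graded bimodule endomorphism of $T$, in the sense of the sign rule, which sends $1\otimes_C1$ to $t$. Every such endomorphism sends $1\otimes_C1$ into $Z$, and $\star$ corresponds to composition. The Leibniz rule for $\omega t\eta$ gives $\dd(t\star t')=\dd t\star t'+(-1)^{|t|}t\star\dd t'$. Thus $(Z,\star,\dd)$ is a DGA. By \eqref{eq:bimod}, for $t\in Z$ and $t'\in T$,
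\begin{equation}\label{eq:star}
\chi_C(t)=1\otimes\theta\quad\Longrightarrow\quad\chi_C(t\star t')=(1\otimes\theta)\chi_C(t').
\end{equation}

Let $h\in H$, and let $c=b$ or $c=\dd b$ with $b\in B$. Then $\chi_C(c\tau(h))=c\otimes h=\chi_C(\tau(h)c)$. Since $\chi_C$ is injective in degrees $0$ and $1$, we get $c\tau(h)=\tau(h)c$. These $c$ generate $C$ as an algebra, so $\tau(h)\in Z^0$. By \eqref{eq:star} the map $\tau\colon H\to Z^0$ is an algebra map. It extends to a DGA morphism $\tau_u\colon\Omega_u^\bullet(H)\to Z$. Using \eqref{eq:star} and that $\chi_C$ is a chain map, we find $\chi_C(\tau_u(\theta))=1\otimes[\theta]$, where $[\theta]$ is the class in $\OH$. Injectivity in degrees $\leq N$ gives $\tau_u(J^{\leq N})=0$, and so $\tau_u(J)=0$. We obtain a DGA morphism $\tau^\bullet\colon\OH\to Z$, and $\omega\otimes\theta\mapsto\omega\tau^\bullet(\theta)$ is a section of $\chi_C$.

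It remains to show that the image $W$ of this section is $T$. It is a subcomplex and a left $\OA$-submodule, and it contains $1\otimes_C1$. For $a\in A$, equation \eqref{eq:tau} gives
\[
\tau^\bullet(\theta)a=\tau^\bullet(\theta)\star(1\otimes_Ca)=\tau^\bullet(\theta)\star\big(a_0\tau(a_1)\big)=a_0\tau^\bullet(\theta a_1).
\]
Thus $WA\subseteq W$. For homogeneous $t\in W$ it follows that $t\,\dd a=(-1)^{|t|}(\dd(ta)-(\dd t)a)\in W$. Hence $W$ is a sub-bimodule, and $W=T$.
\end{proof}

This gives a sufficient condition of first order which does not involve flatness.

\begin{corollary}
Let $B\subseteq A$ be any Hopf--Galois extension, and let $\OH$ be a maximal prolongation. If $\hor^1=\dd(B)A$, then $\chi^\bullet$ is bijective.
\end{corollary}
\begin{proof}
We have $D_C^1=0$, so $\chi_C$ is bijective by Theorem \ref{thm:criterion} and Proposition \ref{prop:propagate}. It is the composite of a surjection with $\chi^\bullet$.
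\end{proof}

\subsection{Generation in degree zero}

The bundle over a point used below generalizes the example in \cite[Section 4]{DurHG}, which compares the maximal prolongation with Woronowicz's exterior algebra.

\begin{theorem}\label{thm:base}
Let $H$ have bijective antipode, let $\OH$ be complete, and let $N\geq1$. The following are equivalent.
\begin{enumerate}
\item[i.)] $\OH$ has relations of degree at most $N$.
\item[ii.)] For every QPB $B=A^{\co H}\subseteq A$ and every complete $\OA$, the equality $\Omega^n(B)=C^n$ for all $n\leq N$ implies this equality for all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume i.), and let $\Omega^n(B)=C^n$ for $n\leq N$. Then $\chi_C=\chi^\bullet$ in degrees $\leq N$. By Theorem \ref{thm:flat} and Proposition \ref{prop:propagate} the map $\chi_C$ is bijective, so $A\otimes_BD_C=0$ by Theorem \ref{thm:criterion}. On the other hand, \eqref{eq:fullatiyah} and \eqref{eq:induced} give
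\[
D_C\cong\big(\Omega^+(B)/C^+\OB\big)\otimes_B(A\otimes\La).
\]
Since $A$ is faithfully flat on both sides, $\Omega^+(B)=C^+\OB$. Induction on the degree yields $\OB=C$.

Assume ii.). Let $J_N$ be the differential ideal generated by $J^{\leq N}$. Consider the QPB $\Bbbk\subseteq A=H$ with the DC $\OA=\Omega_u^\bullet(H)/J_N$. The quotient map $q\colon\OA\to\OH$ is bijective in degrees $\leq N$, and so is $q\otimes\id$. Since $\OH$ is complete, the DGA morphism $\Omega^\bullet_u(H)\to\OA\otimes\OH$ extending $\Delta$ therefore vanishes on $J^{\leq N}$, and hence on $J_N$. So $\OA$ is complete.

The map $\pi_v$ is $q$ followed by the left $H$-coaction, which is injective. Thus $\ker\pi_v=J/J_N$. This ideal contains $\Omega^+(B)$ and vanishes in degrees $\leq N$. By ii.) we get $\OB=C=\Bbbk$. Now \eqref{eq:fullatiyah} shows $\ker\pi_v=0$, that is, $J=J_N$.
\end{proof}

\begin{corollary}\label{cor:base}
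Let $\OH$ be the maximal prolongation of a bicovariant first order calculus, and let $\OA$ be any complete calculus on a QPB. The following are equivalent.
\begin{enumerate}
\item[i.)] $\OB$ is a DC on $B$.
\item[ii.)] $\Omega^1(B)=B\dd B$.
\item[iii.)] $\hor^1=A\dd B$.
\end{enumerate}
\end{corollary}
\begin{proof}
The calculus $\OH$ is complete by \cite[Lemma 3.12]{DLW}. So i.) and ii.) are equivalent by the case $N=1$ of the theorem. By Theorem \ref{thm:flat} iii.) we have $\hor^1/A\dd B\cong A\otimes_B(\Omega^1(B)/B\dd B)$. Hence ii.) and iii.) are equivalent by faithful flatness.
\end{proof}

Condition iii.) holds for the principal covariant calculi of \cite{AFLW}. With the maximal prolongation on $H$, every complete prolongation of such a calculus thus has the pullback calculus as its base forms.

\section{Extensions which are not flat}\label{sec:examples}

In this section $A$ and $H$ are commutative. We relate the Atiyah defect to flatness, then construct a Hopf--Galois extension which is not flat, and finally show that its universal calculus is never graded Hopf--Galois.

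\subsection{Commutative extensions}

For a right $H$-comodule $V$ we regard $A\otimes V$ as a Hopf module, with the action on the first factor and the diagonal coaction. Put
\[
Q(V)=(A\otimes V)\big/(A\otimes V)^{\co H}A .
\]

\begin{lemma}\label{lem:obstruction}
Let $B\subseteq A$ be Hopf--Galois and let $Q$ be an $A$-module. Let $\phi\colon\hor^1\to Q$ be a left $B$-linear, right $A$-linear surjection which vanishes on $\Omega^1(B)$. If $\chi^\bullet$ is injective in degree one, then $Q=0$.
\end{lemma}
\begin{proof}
The map $a\otimes[\varphi]\mapsto a\phi(\varphi)$ is a surjection $A\otimes_BD^1\to Q$. Apply Theorem \ref{thm:criterion}.
\end{proof}

For a finite-dimensional comodule $V$ let $H_V=H\otimes\mathrm{Sym}(V)$ and $A_V=A\otimes\mathrm{Sym}(V)$. Extend both $\Delta$ and $\Delta_A$ by
\[
v\mapsto v_0\otimes v_1+1\otimes v\qquad(v\in V).
\]
Then $H_V$ is a Hopf algebra, with $\varepsilon(v)=0$ and $S(v)=-v_0S(v_1)$, and $A_V$ is an $H_V$-comodule algebra. Geometrically, the structure group $G$ has been enlarged to $G\ltimes V^*$.

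\begin{proposition}\label{prop:converse}
Let $B\subseteq A$ be Hopf--Galois. Then each $B\subseteq A_V$ is Hopf--Galois for $H_V$. The algebra $A$ is flat over $B$ if and only if $\chi^\bullet$ is bijective for all finite-dimensional $V$ and all complete calculi on $H_V$ and $A_V$.
\end{proposition}
\begin{proof}
Given a coinvariant $f\in A_V$, apply the coaction, set $V=0$ in the first factor, and apply $\varepsilon$ to $H$ in the second. This shows $f=f|_{V=0}$, hence $f\in B$. The canonical map
\[
(A_V\otimes_BA)\otimes\mathrm{Sym}(V)\to(A_V\otimes H)\otimes\mathrm{Sym}(V)
\]
is a map of polynomial rings. It is the isomorphism $\id\otimes_A\chi$ on coefficients and it translates the variables, so it is bijective. If $A$ is flat, so is $A_V$, and Theorem \ref{thm:flat} applies.

For the converse take the calculus on $H_V$ which is zero in positive degrees, and the universal calculus on $A_V$. Then $\hor^1=\Omega^1_u(A_V)$. Taking the part of degree one in $V$ is a derivation $A_V\to A\otimes V$, where $A_V$ acts through $A_V\to A$. It induces a surjective bimodule map $\hor^1\to A\otimes V$, colinear for the coaction of the quotient $H$ of $H_V$. Lemma \ref{lem:obstruction} gives $Q(V)=0$.

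Every Hopf module $M$ is the sum of the images of the Hopf modules $A\otimes V$, where $V\subseteq M$ runs over the finite-dimensional subcomodules. Hence $M=M^{\co H}A$. For $b_1,\dots,b_n\in B$ apply this to $M=\{(a^i)\in A^n\mid\sum_ib_ia^i=0\}$. We find that every relation among the $b_i$ with coefficients in $A$ is an $A$-linear combination of relations with coefficients in $B$. This is the equational criterion for flatness.
\end{proof}

\subsection{A bundle for the affine group of the line}\label{sec:construction}

Let $H=\Bbbk[g^{\pm1},\xi]$ with $\Delta(g)=g\otimes g$ and $\Delta(\xi)=\xi\otimes1+g\otimes\xi$. We obtain $A$ by gluing two trivial bundles.

Let $L$ be the commutative domain whose basis consists of the monomials $x^my^\rho z^k$ with $m\in\mathbb Z$, $\rho\in\mathbb Q$ and $k\in\mathbb Z_{\geq0}$. We define three subalgebras as spans of monomials:
\[
R_1\colon\ \rho>0,\text{ or }\rho=0\text{ and }m\geq0;\qquad
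R_2\colon\ m\geq0;\qquad
B=R_1\cap R_2\colon\ m\geq0\text{ and }\rho\geq0 .
\]
The algebra $B$ is not Noetherian. For $u=xy\in B$ we have $R_1[u^{-1}]=R_2[u^{-1}]=L$.

\begin{lemma}\label{lem:epi}
The product induces isomorphisms $R_i\otimes_BR_i\cong R_i$ for $i=1,2$, and $R_1\otimes_BR_2\cong L$.
\end{lemma}
\begin{proof}
Since $R_2=B[y^{-1}]$ and $R_1[y^{-1}]=L$, only $R_1\otimes_BR_1$ needs an argument. It suffices to show $f\otimes1=1\otimes f$ for $f=x^{-m}y^\rho$ with $m,\rho>0$. Put $c=x^{-m}y^{\rho/2}\in R_1$ and $b=x^mc=y^{\rho/2}\in B$. Then $f=bc$, and a zigzag in the sense of Isbell \cite{Isb} gives
\[
f\otimes1=c\otimes b=c\otimes x^mc=b\otimes c=1\otimes f.\qedhere
\]
\end{proof}

Let $\widetilde A=L[w^{\pm1},t_1]$ and $t_2=t_1-u^{-1}$. We let $H$ coact trivially on $L$, and by
\[
w\mapsto w\otimes g,\qquad t_i\mapsto t_i\otimes1+w\otimes\xi .
\]
Then $\widetilde A\cong L\otimes H$ and $A_i=R_i[w^{\pm1},t_i]\cong R_i\otimes H$ are trivial Hopf--Galois extensions of $L$ and $R_i$, and $A_i[u^{-1}]=\widetilde A$. We define
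\[
A=A_1\cap A_2\subseteq\widetilde A .
\]
This is a comodule subalgebra, and its coinvariants are $R_1\cap R_2=B$.

\begin{proposition}
The extension $B\subseteq A$ is Hopf--Galois.
\end{proposition}
\begin{proof}
The elements $e_1=-ut_2=1-ut_1$ and $e_2=ut_1=1+ut_2$ lie in $A$, and their sum is $1$. If $f\in A_1$, then $u^nf\in A_2$ for large $n$, so $e_1^nf\in A_1\cap A_2$. Arguing in the same way for $A_2$, we get
\[
A[e_i^{-1}]=A_i[e_i^{-1}]\qquad(i=1,2).
\]
The map $\chi$ is a homomorphism of commutative algebras, and the four elements $e_i\otimes e_j$ have sum $1$. It suffices to show that $\chi$ is bijective after inverting each of them. The source then becomes $(A_i\otimes_BA_j)[(e_i\otimes e_j)^{-1}]$. The target becomes $(A_i\otimes H)[f_{ij}^{-1}]$, where $f_{ij}=(e_i\otimes1)\Delta_A(e_j)$.

For $i=j$, Lemma \ref{lem:epi} gives $A_i\otimes_BA_i=A_i\otimes_{R_i}A_i$. So our map is a localization of the canonical isomorphism of $R_i\subseteq A_i$. For $i\neq j$, the lemma gives $A_i\otimes_BA_j=\widetilde A\otimes_L\widetilde A$. Since $e_j=\pm ut_i$, the element $u\otimes1$ divides $f_{ij}$ in $A_i\otimes H$, and the target equals $(\widetilde A\otimes H)[f_{ij}^{-1}]$. So our map is a localization of the canonical isomorphism of $L\subseteq\widetilde A$.
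\end{proof}

Let $\overline H=H/(g-1)=\Bbbk[\xi]$ be the Hopf algebra of the subgroup of translations.

\begin{lemma}\label{lem:Q}
If $V$ is a finite-dimensional $H$-comodule on which $\overline H$ coacts non-trivially, then $Q(V)\neq0$.
\end{lemma}
\begin{proof}
Setting $w=1$ defines an algebra map $a\mapsto\bar a$ from $A$ to $R_1[t_1]\cap R_2[t_2]\subseteq L[t_1]$. It is $\overline H$-colinear for the coaction $f(t_1)\mapsto f(t_1+\xi)$. Every $f$ in its image satisfies
\begin{equation}\label{eq:values}
f(0)\in R_1,\qquad f(u^{-1})\in R_2 .
\end{equation}
The only invertible monomial of $R_1$ is $1$. So taking the coefficient of the monomial $1$ in $\bar a(0)$ defines an algebra map $\mathrm{ev}\colon A\to\Bbbk$.

Choose a non-trivial $\overline H$-comodule quotient $\overline V$ of $V$ of minimal dimension. The additive group is unipotent, so $\overline V$ contains a coinvariant vector $v^0\neq0$. By minimality $\overline V/\Bbbk v^0$ is trivial. In a basis $v^0,\dots,v^n$ the coaction therefore reads
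\[
v^i\mapsto v^i\otimes1+v^0\otimes P_i(\xi)\qquad(i\geq1),
\]
with polynomials $P_i$ which vanish at $0$ and are not all zero. Let $\delta\geq1$ be their maximal degree. Define $\lambda\colon\overline V\to\Bbbk$ by $\lambda(v^0)=0$ and by letting $\lambda(v^i)$ be the coefficient of $\xi^\delta$ in $P_i$. We view $\lambda$ as a non-zero functional on $V$.

Let $\sum_{i=0}^nf_i\otimes v^i$ be the image in $L[t_1]\otimes\overline V$ of an element of $(A\otimes V)^{\co H}$. Coinvariance gives
\[
f_i(t_1+\xi)=f_i(t_1)\quad(i\geq1),\qquad
\sum_{i\geq1}f_i\,P_i(\xi)=f_0(t_1)-f_0(t_1+\xi).
\]
For $i\geq1$ the polynomial $f_i$ is thus constant, and it lies in $B$ by \eqref{eq:values}. Substituting $t_1=0$ and $\xi=u^{-1}$ in the second equation, we get
\[
\sum_{i\geq1}f_i\,P_i(u^{-1})\in R_1+R_2 .
\]
The monomial $u^{-\delta}$ occurs in no element of $R_1+R_2$. All exponents in the $f_i\in B$ are non-negative, so the coefficient of $u^{-\delta}$ on the left is $\sum_{i\geq1}\gamma_i\lambda(v^i)$, where $\gamma_i$ is the coefficient of $1$ in $f_i$. Hence this sum is zero. In other words, the non-zero functional $\mathrm{ev}\otimes\lambda$ vanishes on $(A\otimes V)^{\co H}$. As $\mathrm{ev}$ is multiplicative, it descends to $Q(V)$.
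\end{proof}

The lemma applies to the subcomodule of $H$ spanned by $g$ and $\xi$. By Lemma \ref{lem:weak}, $A$ is therefore not flat over $B$.

\subsection{The universal calculus}

\begin{theorem}\label{thm:counter}
Let $B\subseteq A$ be the Hopf--Galois extension of Section \ref{sec:construction}, and let $\OA=\Omega^\bullet_u(A)$. For every complete calculus $\OH$, the map $\chi^\bullet$ is not injective in degree one.
\end{theorem}
\begin{proof}
Let $I\subseteq H^+$ be the ideal of $\Omega^1(H)$. The formula for $\pi_v$ in degree one shows that $\hor^1=(\chi')^{-1}(A\otimes I)\subseteq A\otimes A$. Give $H$ the adjoint coaction and consider
\[
\psi\colon A\otimes A\to A\otimes H,\qquad\psi(a\otimes a')=a_0a'\otimes S(a_1).
\]
This map is left $B$-linear and right $A$-linear, and it factors through $A\otimes_BA$. It is colinear for the diagonal coactions. Indeed, $H$ is commutative, so $\Ad(S(h))=S(h_2)\otimes S(h_1)h_3$, and the coaction sends $\psi(a\otimes a')$ to
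\[
a_0a'_0\otimes S(a_3)\otimes a_1a'_1S(a_2)a_4=\psi(a_0\otimes a'_0)\otimes a_1a'_1 .
\]
Moreover $\psi=\kappa\circ\chi'$, where $\kappa(a\otimes h)=a_0\otimes S(a_1)h$. Both $\kappa$ and its inverse $a\otimes h\mapsto a_0\otimes a_1h$ preserve $A\otimes I$. Hence $\psi$ is surjective and $\psi(\hor^1)=A\otimes I$.

We claim that there is a colinear, left $B$-linear, right $A$-linear surjection $\hor^1\to A\otimes I'$ for some $\Ad$-stable ideal $I'\neq0$ of $H$. If $I\neq0$, take $\psi$ and $I'=I$. If $I=0$, then $\hor^1=\ker\chi'$ is spanned by the elements $a\,\dd(b)a'=a\otimes ba'-ab\otimes a'$ with $b\in B$, because $\chi$ is injective. The colinear derivation $\partial=\partial/\partial z$ of $\widetilde A$ preserves $A_1$ and $A_2$, hence $A$ and $B$. We have
\[
\psi\big((\id\otimes\partial)(a\,\dd(b)a')\big)=\partial(b)\,\psi(a\otimes a').
\]
So $\psi\circ(\id\otimes\partial)$ has the required linearity on $\hor^1$. Taking $b=z$, we see that it maps $\hor^1$ onto $A\otimes H$. This proves the claim with $I'=H$.

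The map $\Ad$ is multiplicative, and the induced $\overline H$-coaction satisfies
\[
\overline{\Ad}(\xi)=\xi\otimes1+(g-1)\otimes\xi .
\]
Since $H$ is a domain, $h$ and $h\xi$ are not both $\overline H$-coinvariant when $h\neq0$. Thus there is $h\in I'$ with $\overline{\Ad}(h)\neq h\otimes1$. By Krull's intersection theorem, the two sides still differ modulo $(H^+)^n\otimes\overline H$ for some $n$. The ideal $(H^+)^n$ is $\Ad$-stable and has finite codimension. So the image $V$ of $I'$ in $H/(H^+)^n$ satisfies the hypothesis of Lemma \ref{lem:Q}, and $Q(V)\neq0$. The surjection
\[
\hor^1\to A\otimes I'\to A\otimes V\to Q(V)
\]
vanishes on $\Omega^1(B)$, by colinearity. Lemma \ref{lem:obstruction} completes the proof.
\end{proof}

The theorem covers the classical de Rham calculus on the structure group. It also covers the universal calculus on $H$, for which $\hor^1=A\dd(B)A$. Hence the exactness condition of Brzezi\'nski--Majid \cite{BrzMaj} does not imply that $\chi^\bullet$ is bijective either.

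\end{document}
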